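# Arnol'd Tongues of Spatially Driven Oscillator Systems with Zero-Flux Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oscillating cell populations and chemical media are usually confined by impermeable walls, but the known Arnol'd tongues for traveling-wave drives ignore those walls. We derive the weak-drive tongue with zero-flux boundaries for the complex Ginzburg-Landau equation (CGLE) and its external-medium generalization (emCGLE). The results cover all locked states whose amplitude stays near that of the uniform oscillation, with error bounds uniform in the system length. No spatial drive profile can move the tip of the tongue. For a traveling-wave drive, the tongue crosses over from a wedge in short systems to a horn in long ones, with width quadratic in the drive amplitude. We obtain both edges of the horn in closed form for every drive wave number and prove that stable locked states exist throughout its interior.

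## I. Introduction

Populations of yeast, social amoebae and catalytic particles can oscillate collectively, and patterned illumination offers a way to control them. The basic measure of such control is the Arnol'd tongue: the set of drive amplitudes $B$ and detunings $\nu$ at which the population locks to the drive. Near the onset of oscillations it can be studied in the CGLE, whose parameters $\alpha$ and $\beta$ measure nonlinear and linear dispersion [1].

Uniform drives have been analyzed in detail [2–4]. Golden, Sgro and Mehta [5] considered the drive $Be^{ikx}$ and obtained the tongue

$$B^2=\frac{1-k^2}{1+\alpha^2}\,\big[\nu-\alpha-(\beta-\alpha)k^2\big]^2, \tag{1}$$

along with its analogue for oscillators coupled through an external medium. This is a wedge whose position is tuned by $k$. Their simulations confirmed it on a ring. With zero-flux walls, however, locking failed in parts of the wedge and appeared outside it. They gave no formula for this case and left stability in the extended system open.

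Several related effects are known. Spatially periodic resonant forcing produces patterns in the bulk [6], and a rapidly modulated forcing amplitude can act at second order to give phase bistability [7]. The ends of an oscillator chain can select its frequency [8], and Dirichlet walls emit waves in the CGLE [9]. Josephson junctions in a magnetic field pose a similar boundary-value problem, without nonlinear dispersion [10]. To our knowledge, the zero-flux tongue of the problem in Ref. [5] has not been determined.

Here we determine it. In a long system it is, to leading order,

$$\nu-\alpha=\frac{(\beta-\alpha)(1+\alpha^2)}{(1+\alpha\beta)^2}\,\frac{B^2}{k^2}\,(c_k+\eta),\qquad 0\le\eta\le1, \tag{2}$$

where

$$c_k=\frac12\left[\frac{2(1+\alpha\beta)}{2(1+\alpha\beta)+(1+\beta^2)k^2}\right]^2 .$$

Section II proves this from the full CGLE, together with the crossover to short systems and the stability of the locked states. Section III extends the results to the emCGLE. Section IV discusses experiments and the simulations of Ref. [5].

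## II. The driven CGLE between walls

### A. Model introduction

In the frame rotating with the drive, the model on $0\le x\le L$ is

$$\dot A=(1+i\nu)A-(1+i\alpha)|A|^2A+(1+i\beta)A''+Bf(x),\qquad A'(0)=A'(L)=0. \tag{3}$$

Primes denote $x$ derivatives. We set

$$\delta=\nu-\alpha,\qquad d=1+\alpha\beta,\qquad \gamma=\frac{\beta-\alpha}{d},\qquad \kappa^2=\frac{2d}{1+\beta^2}.$$

We assume $d>0$, the non-turbulent regime, and $\gamma\ne0$, the case in which Eq. (1) predicts a shift.

A *locked state* is a time-independent solution. We call it *shallow* if $A=e^{u+i\Phi}$ with $|u|\le\epsilon_0$ everywhere, where $\epsilon_0>0$ is a small constant depending only on $\alpha$ and $\beta$. Nothing is assumed about the phase. For small $k$, this amplitude range includes that of the locked plane waves behind Eq. (1).

Constants $C$ and those in $O(\cdot)$ never depend on $B$, $\nu$ or $L$. The norm $\|\cdot\|$ is the supremum norm.

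### B. Analytic results

The first result holds for any drive profile.

**Theorem 1.** *Let $f$ be continuous with $|f|\le1$, and let $B\le\epsilon_0$. For every $L$, each shallow locked state satisfies*

$$|\nu-\alpha|\le B\sqrt{1+\alpha^2}+CB^2,\qquad \|u\|+\|u'\|+\|\Phi'\|^2\le CB. \tag{4}$$

*Here $C$ depends only on $\alpha$ and $\beta$.*

A uniform drive attains the first bound to leading order. At the tip of Eq. (1), shallow locking therefore requires a finite amplitude, at least $|\beta-\alpha|k^2/\sqrt{1+\alpha^2}$ to leading order in $k$, however distant the walls are.

For the remaining results, let $f=e^{ikx}$ with fixed $k>0$, and let $L\ge1$. Constants may now depend on $k$. Define

$$a=\frac{B\sqrt{1+\alpha^2}}{dk},\qquad \ell=aL,\qquad \sigma=a^2+\frac aL,\qquad \delta_0=d\gamma c_ka^2,$$

and parametrize the detuning by

$$\delta=\delta_0+da^2\mu,\qquad \mu=\gamma\eta.$$

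The tongue is governed by the *reduced problem*

$$\begin{aligned}\mathcal N[\phi]&:=\phi''-\gamma\phi'^2+\mu a^2=0,\\ \mathcal B[\phi]&:=\phi'+a\cos(\phi-kx)=0\quad\text{at }x=0,L.\end{aligned} \tag{5}$$

Let $\mu_-$ and $\mu_+$ be the least and greatest $\mu$ for which it is solvable. Rescaling $x$ by $a$ shows that they depend only on $\gamma$, $\ell$ and $kL$ modulo $2\pi$. Put $\delta_\pm=\delta_0+da^2\mu_\pm$.

**Theorem 2.** *There are $B_0,C>0$ such that, for $0<B\le B_0$ and all $L\ge1$:*

1. *A shallow locked state exists if $\delta_-+Ca\sigma\le\delta\le\delta_+-Ca\sigma$.*
2. *None exists if $\delta<\delta_--Ca\sigma$ or $\delta>\delta_++Ca\sigma$.*

*The edges satisfy both*

$$\delta_\pm=\pm\frac{2da}{L}\left|\sin\frac{kL}2\right|+O(a^2) \tag{6}$$

*and*

$$\{\delta_-,\delta_+\}=\{\delta_0,\ \delta_0+d\gamma a^2\}+O(a/L). \tag{7}$$

Equation (6) is useful for $\ell\ll1$ and is the familiar wedge of the spatially averaged drive. Equation (7) is useful for $\ell\gg1$ and gives the horn (2).

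**Theorem 3.** *For each $\epsilon\in(0,\tfrac12)$ there is $B_1>0$ with the following property. If $0<B\le B_1$, $\ell\ge4\pi/\sqrt\epsilon$ and $\epsilon\le\eta\le1-\epsilon$, then Eq. (3) has an asymptotically stable shallow locked state.*

There is no upper restriction on $L$ in any of these statements.

### C. Arbitrary drive profiles

We first prove Theorem 1. Write $w=u+i\Phi$ and $\zeta=Bfe^{-i\Phi}$. Locked states solve

$$w''+w'^2=F(u,\delta,\zeta):=\frac{(1+i\alpha)(e^{2u}-1)-i\delta-\zeta e^{-u}}{1+i\beta}. \tag{8}$$

Let $\Lambda(z)=\operatorname{Im}z+\gamma\operatorname{Re}z$. The function $F$ is smooth, vanishes at the origin, and satisfies

$$F_u(0)=\kappa^2(1-i\gamma),\qquad \Lambda(F)=-\frac{\delta+\operatorname{Im}[(1-i\alpha)\zeta]}{d}+O(u^2+\delta^2+|\zeta|^2). \tag{9}$$

With $q=\Phi'$ and $p=q+\gamma u'$, Eq. (8) is exactly

$$u''=\operatorname{Re}F+q^2-u'^2, \tag{10}$$

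$$p'=\Lambda(F)+\gamma p^2-(1+\gamma^2)(2pu'-\gamma u'^2), \tag{11}$$

with $u'=p=0$ at both walls.

Integrating $(e^{2u}q)'=e^{2u}\operatorname{Im}F$ gives $|\delta|\le C\epsilon_0$, so $|F|\le C\epsilon_0$. Extend $A$ to the line by even reflection. Since $A''=FA$, the interpolation inequality $\|A'\|^2\le4\|A\|\|A''\|$ gives $Y:=\|w'\|\le C\sqrt{\epsilon_0}$. Inverting $\partial_x^2-\kappa^2$ in Eq. (10) and absorbing the $O(u^2)$ term gives

$$\|u\|+\|u'\|\le C(Y^2+|\delta|+B).$$

Because $p$ vanishes at the walls, $p'=0$ at a maximum of $|p|$. Equation (11) at that point, together with $Y\le\|p\|+C\|u'\|$, gives

$$Y^2\le C\big(|\delta|+B+\|u\|^2+Y\|u'\|\big).$$

For small $\epsilon_0$, these two inequalities imply $Y^2+\|u\|+\|u'\|\le C(|\delta|+B)$.

At every zero of $p$ we now have

$$d\,p'=-\delta-\operatorname{Im}[(1-i\alpha)\zeta]+O\big((|\delta|+B)^2\big).$$

Since $p$ has at least two zeros, $p'$ cannot have the same strict sign at all of them. Hence $|\delta|\le B\sqrt{1+\alpha^2}+C(|\delta|+B)^2$. As $\delta$ is small, $|\delta|\le CB$, and Theorem 1 follows. ∎

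### D. An exact equation for the slow phase

For $f=e^{ikx}$, put $\theta=\Phi-kx+\arctan\alpha$, so that $\theta'=q-k$. The linear drive term in $\Lambda(F)$ is $ak\sin\theta$. The one in $\operatorname{Re}F$ is also a first harmonic, which we write as $-a(k^2+\kappa^2)U(\theta)$. We subtract the linear response by setting

$$P=p-a\cos\theta,\qquad \xi=(\xi_1,\xi_2)=\big(u-aU,\ u'+akU_\theta\big).$$

Regard $a,\delta,P,\xi$ as small quantities, and allow coefficients that are smooth in them and periodic in $\theta$. Call a term *negligible* if it is cubic, or if it is quadratic with at least one factor $\delta$ or $\xi$. Equations (10) and (11) become

$$\xi'=M\xi+N,\qquad M=\begin{pmatrix}0&1\\ \kappa^2&0\end{pmatrix},$$

$$P'=-\delta/d+\gamma P^2+aPQ_1(\theta)+a^2Q_0(\theta)+\text{negligible}.$$

Here $N$ consists of a multiple of $\delta$ and terms that are at least quadratic. The function $Q_1=\sin\theta+2\gamma\cos\theta+2(1+\gamma^2)kU_\theta$ has mean zero, and $Q_0$ is a trigonometric polynomial whose mean we call $c$. These equations show that the $x$ derivative of a negligible term is negligible.

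Define the slow phase

$$\phi=\theta+kx+\gamma u+\frac ak\sin\theta+a^2h_0(\theta)+aPh_1(\theta). \tag{12}$$

Then $\phi'=P+(a/k)q\cos\theta+(a^2h_0+aPh_1)'$. Write $(a/k)q\cos\theta=aPg_1(\theta)+a^2g_0(\theta)+\text{negligible}$. Differentiating again gives

$$\begin{aligned}\phi''=-\frac\delta d+\gamma\phi'^2&+aP\,(Q_1-k\partial_\theta g_1+k^2\partial_\theta^2h_1)\\&+a^2(Q_0-k\partial_\theta g_0+k^2\partial_\theta^2h_0)+\text{negligible}.\end{aligned}$$

We choose periodic $h_1$ and $h_0$ so that the two brackets equal their means, $0$ and $c$.

The map $(\theta,P,\xi)\mapsto(\phi-kx,\phi',\xi)$ is a linear shear at $a=0$, so it is a smooth change of variables for small $a$. We verify below that $dca^2=\delta_0$. Locked states are therefore described exactly by

$$\begin{aligned}&\mathcal N[\phi]=E,\qquad \xi'=M\xi+N,\\ &\mathcal B[\phi]=e,\qquad \xi_2=akU_\theta(\theta)\quad\text{at }x=0,L.\end{aligned} \tag{13}$$

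The function $E$ is negligible, and $e=\mathcal B[\phi]-p$ is $a$ times a function that vanishes with the small quantities. With $s=a+|\delta|+|\phi'|+|\xi|$,

$$|E|\le Cs(|\xi|+|\delta|+s^2),\qquad |N|\le C(|\delta|+s^2),\qquad |e|\le Cas. \tag{14}$$

**The constant $c$.** Take $\delta=dca^2$ and $\phi\equiv0$. Since $M$ is hyperbolic, the $\xi$ equation has a $2\pi/k$-periodic solution of size $O(a^2)$, for which $E=O(a^3)$. Undoing the change of variables gives, up to a constant phase, a periodic function $A=1+A_1+A_2+O(a^3)$ that solves the steady equation through second order.

The term $A_1$ contains only first harmonics. With $K=(1+i\beta)k^2$ and $\chi=2(1+i\alpha)/K$, it satisfies

$$A_1+\chi\operatorname{Re}A_1=(B/K)\,e^{i(kx+\text{const})}.$$

The spatial mean of the second-order equation is

$$i\delta=(1+i\alpha)\big\langle2\operatorname{Re}A_2+|A_1|^2+2A_1\operatorname{Re}A_1\big\rangle.$$

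Multiplying by $1-i\alpha$ and taking imaginary parts gives

$$dca^2=2(1+\alpha^2)\langle\operatorname{Re}A_1\operatorname{Im}A_1\rangle=-\frac{(1+\alpha^2)B^2\operatorname{Im}\chi}{|K|^2(1+\operatorname{Re}\chi)^2}. \tag{15}$$

Since $\chi=\kappa^2(1-i\gamma)/k^2$, this equals $\delta_0$.

### E. Estimates uniform in the system length

Let $b(x)=e^{-\kappa x/2}+e^{-\kappa(L-x)/2}$. With $\xi_2$ prescribed at both walls, the Green's function of $\partial_x-M$ is bounded by $Ce^{-\kappa|x-x_1|}$, uniformly for $L\ge1$. Thus, if a positive weight $W$ has $|W'/W|\le\kappa/2$ and the wall data are at most $n_0W$, then

$$|\xi(x)|\le C\big(n_0\,b(x)+\|N/W\|\big)W(x). \tag{16}$$

Write $[y]_Y$ for $y$ clipped to the interval $[-Y,Y]$.

**Lemma 1.** *Let $\Sigma=Y^2+Y/L$. Suppose that $y'=\gamma[y]_Y^2-\mu a^2+E$ with $|E|\le CY(Yb+\Sigma)$, and that $|y|\le Y/2+CY^2$ at both walls. If $Y$ is small enough, independently of $L$, then $\|y\|<Y$.*

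*Proof.* Split $E=E_1+E_2$ into continuous parts with $|E_1|\le CY^2b$ and $|E_2|\le CY\Sigma$. Then $\tilde y=y-\int_0^xE_1$ differs from $y$ by $O(Y^2)$. While $|\tilde y|\le0.9Y$,

$$\tilde y'=\gamma\tilde y^2-\mu a^2+O(Y\Sigma).$$

If $|y|$ reaches $Y$, then $\tilde y$ or $-\tilde y$ crosses every level $z\in[0.6Y,0.9Y]$ in both directions. Hence $\gamma z^2-\mu a^2=O(Y\Sigma)$ throughout this band. Comparing its two ends gives $1\le C(Y+1/L)$, so $L\le C$.

On the other hand, $|\tilde y'|\le CY\Sigma$ in the band. Crossing it requires $1\le C\Sigma L=C(Y^2L+Y)$. The two conclusions conflict for small $Y$. ∎

**Lemma 2.** *For small $B$, every shallow locked state has $\|\phi'\|<2a$, $|\delta|\le C\sigma$, $|\xi|\le C(ab+\sigma)$, and*

$$|E|\le\bar E:=C_1(a^2b+a\sigma),\qquad |e|\le\bar e:=C_1a^2. \tag{17}$$

*Proof.* Theorem 1 places the state in the domain of the change of variables, with $|\delta|+|\xi|\le Ca$ and $Y:=\max(2a,\|\phi'\|)\le C\sqrt a$. Equations (14) and (16) give

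$$|\xi|\le C(ab+Y^2+|\delta|),\qquad |E|\le CY(ab+Y^2+|\delta|).$$

Averaging $\mathcal N[\phi]=E$ over $[0,L]$ gives $|\delta|\le C(Y^2+Y/L)$. Lemma 1 now yields $\|\phi'\|<Y$. Thus $Y=2a$, and the bounds follow. ∎

To construct locked states we adapt the classical method of lower and upper solutions [11]. Call $\phi_-$ a *lower barrier* if $\|\phi_-'\|<2a$ and

$$\mathcal N[\phi_-]>\bar E,\qquad \mathcal B[\phi_-](0)>\bar e,\qquad \mathcal B[\phi_-](L)<-\bar e.$$

An *upper barrier* $\phi_+$ satisfies the same conditions with $\mathcal N,\mathcal B$ replaced by $-\mathcal N,-\mathcal B$.

**Lemma 3.** *Let $|\mu|\le|\gamma|+2/\ell$, with $C_1$ large and $B$ small. If there are barriers $\phi_-\le\phi_+$, there is a shallow locked state with $\phi_-\le\phi\le\phi_+$.*

*Proof.* Given $\phi\in C^1[0,L]$, evaluate all terms in Eq. (13) with $\phi'$ replaced by $[\phi']_{2a}$. By Eq. (16), the $\xi$ problem is a contraction on a ball of radius $Ca$. Its solution depends continuously on $\phi$ and satisfies $|\xi|\le C(ab+\sigma)$. The resulting $E$ and $e$ obey Eq. (17).

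Let $\bar\phi$ be $\phi$ clipped to $[\phi_-,\phi_+]$, and consider

$$\phi''-\phi=-\bar\phi+\gamma[\phi']_{2a}^2-\mu a^2+E,$$

with $\phi'=-a\cos(\bar\phi-kx)+e$ at the walls. The right sides are bounded and continuous in $\phi$, so Schauder's theorem gives a solution.

Suppose that $\phi-\phi_+$ has a positive maximum. At an interior maximum,

$$(\phi-\phi_+)''=\phi-\phi_++E-\mathcal N[\phi_+]>0,$$

which is impossible. At a wall maximum, $(\phi-\phi_+)'=e-\mathcal B[\phi_+]$. This is positive at $0$ and negative at $L$, which is also impossible. Thus $\phi\le\phi_+$, and likewise $\phi\ge\phi_-$.

Lemma 1 gives $\|\phi'\|<2a$, so neither clipping is active. The solution has $u=O(a)$ and is shallow. ∎

The same argument applies to the reduced problem, with $\bar E=\bar e=0$. There the barriers need no slope restriction. For any clipping level above $a$, the slope solves an autonomous scalar equation, so it is monotone and bounded by its wall values.

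### F. The edges of the tongue

**The reduced problem.** By that monotonicity, every solution of Eq. (5) has $|\phi'|\le a$. Averaging the equation gives

$$\mu=\gamma\frac{\langle\phi'^2\rangle}{a^2}+\frac{\cos(\phi(L)-kL)-\cos\phi(0)}{\ell}. \tag{18}$$

Thus $|\mu|\le|\gamma|+2/\ell$, and the set of solvable $\mu$ is compact.

Every value of $\phi(0)$ occurs in some solution. To see this, fix $\phi(0)$, impose the left wall condition, and use the Cole-Hopf variable $\Psi=e^{-\gamma\phi}$, which solves $\Psi''=\gamma\mu a^2\Psi$. Decrease $\gamma\mu$ from $+\infty$ until $\Psi(L)$ first vanishes. The ratio $\Psi'(L)/\Psi(L)$ runs from $+\infty$ to $-\infty$, so $\mathcal B[\phi](L)$ has a zero.

Since $|\phi(L)-\phi(0)|\le\ell$, Eq. (18) gives $\mu=[\cos(\phi(0)-kL)-\cos\phi(0)]/\ell+O(1)$. Extremizing over $\phi(0)$ proves Eq. (6).

For Eq. (7), first note that Eq. (18) confines $\eta$ to within $2/(|\gamma|\ell)$ of $[0,1]$. This settles the case $\ell\le2\pi$.

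Now let $(2\pi/\ell)^2<\eta<1$. Choose $\eta_1$ and $\theta_*\in(0,\pi/2)$ with $\eta<\eta_1<\cos^2\theta_*$. Let $\vartheta\in[0,2\pi)$ equal $kL-\pi$ modulo $2\pi$. We use two functions, each rising by $\vartheta$ across the system:

- The straight line, for which $\mathcal N=\gamma(\eta a^2-\vartheta^2/L^2)$.
- The standard shock profile [1], $\phi'=-a\sqrt{\eta_1}\tanh[\gamma a\sqrt{\eta_1}(x-x_0)]$, for which $\mathcal N=\gamma a^2(\eta-\eta_1)$.

A suitable $x_0$ exists because the rise of the shock profile takes every value in $(-\ell\sqrt{\eta_1},\ell\sqrt{\eta_1})$.

For $\gamma>0$, take the line as $\phi_-$ and the concave shock profile as $\phi_+$. For $\gamma<0$ the profile is convex, and we exchange the roles. Fix the additive constants by

$$\phi_-(0)=\theta_*,\qquad \phi_+(0)=\pi-\theta_*. \tag{19}$$

Then $\phi_+-\phi_-\ge\pi-2\theta_*$ everywhere. Modulo $2\pi$, we have $\phi_-(L)-kL=\theta_*-\pi$ and $\phi_+(L)-kL=-\theta_*$. Both slopes are smaller in magnitude than $a\cos\theta_*$, so all four wall inequalities hold. The reduced problem is therefore solvable for every such $\eta$, which proves Eq. (7).

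**The full problem.** Define $z$ by

$$z''=b-\frac1L\Big(2+\int_0^Lb\,dx\Big),\qquad z(0)=z(L)=0.$$

By symmetry, $z'(0)=1$ and $z'(L)=-1$. Also $\|z'\|\le C$. Adding $C_2a^2z$ to a function of slope $O(a)$ raises $\mathcal B(0)$ by $C_2a^2$, lowers $\mathcal B(L)$ by the same amount, and changes $\mathcal N$ by $C_2a^2b+O(a\sigma)$. Fix $C_2>C_1$.

For part 1 of Theorem 2, add $C_2a^2z$ to a reduced solution at $\mu_-$ and subtract it from one at $\mu_+$. If $(\mu-\mu_-)a^2$ and $(\mu_+-\mu)a^2$ exceed a large multiple of $a\sigma$, the results are lower and upper barriers. A shift by a multiple of $2\pi$ orders them, and Lemma 3 gives a locked state.

For part 2, let $\phi$ be the slow phase of a shallow locked state at $\mu$. By Lemma 2, $\phi+C_2a^2z$ is a lower barrier for the reduced problem at every $\mu_1>\mu+C\sigma/a$. Suppose that some such $\mu_1$ is less than $\mu_-$. A reduced solution at $\mu_-$, minus a sufficiently small multiple of $z$, is an upper barrier at $\mu_1$. After ordering the barriers we obtain a reduced solution at $\mu_1$, contrary to the definition of $\mu_-$.

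Hence $\mu\ge\mu_--C\sigma/a$. The other edge is treated in the same way, which proves Theorem 2. ∎

### G. Stability

Under the hypotheses of Theorem 3, take $\eta_1=1-2\epsilon/3$ and $\cos^2\theta_*=1-\epsilon/3$. The functions in Eq. (19) then satisfy their inequalities with margins of order $a^2$ for $\mathcal N$ and order $a$ for $\mathcal B$, uniformly in $L$ and $\eta$. Also $\sigma\le2a^2$.

Since $b''=\kappa^2b/4$, the functions $\phi_\pm\mp4C_1a^2b/\kappa^2$ are barriers for the full problem. Lemma 3 gives a locked state with

$$\sin\phi(0)\ge\sin\theta_*,\qquad \sin(\phi(L)-kL)\le-\sin\theta_*. \tag{20}$$

We show that for small $a$ it has no eigenvalue with $\operatorname{Re}\lambda\ge0$. Asymptotic stability then follows from the principle of linearized stability for semilinear parabolic equations [12].

Suppose that such eigenvalues exist along a sequence with $a\to0$ and arbitrary admissible $L$ and $\eta$. We pass to subsequences as needed.

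**Step 1: the eigenvalues tend to zero.** A perturbation $\hat w$ satisfies zero-flux conditions and

$$\partial_t\hat w=(1+i\beta)\hat w''-2(1+i\alpha)\operatorname{Re}\hat w+O(a)(|\hat w|+|\hat w'|).$$

We regard $\hat w=(\hat u,\hat\Phi)$ as a real two-vector and then complexify. On the mode $\cos jx$, the constant-coefficient part has trace $-2-2j^2$ and determinant $2dj^2+(1+\beta^2)j^4$. Its only eigenvalue in the closed right half-plane is therefore zero, at $j=0$.

For large $j^2+|\lambda|$, the resolvent on this mode is $O((j^2+|\lambda|)^{-1})$. Thus the resolvent from $L^2$ to $H^1$ is bounded uniformly in $L$ on $\{\operatorname{Re}\lambda\ge0,\ |\lambda|\ge\lambda_0\}$, for each $\lambda_0>0$. The $O(a)$ terms cannot create an eigenvalue there, so $\lambda\to0$.

**Step 2: a scalar equation.** The eigenvalue problem is the variational equation of Eq. (8), with an extra term $\lambda T\hat w$ on the right. Here $T$ is the real matrix of multiplication by $(1+i\beta)^{-1}$. We use only that $T$ is bounded and that

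$$\Lambda\big(T(0,1)\big)=1/d+O(a+|\lambda|). \tag{21}$$

Transform to perturbations $(\hat\phi,\hat y,\hat\xi)$ of $(\phi,\phi',\xi)$. These obey the variational equation of Eq. (13), plus the extra term multiplied by the Jacobian of the change of variables. The relevant entries are $\partial\phi'/\partial p=1+O(a)$ and $\partial\phi/\partial u'=0$, while $\partial\phi/\partial p$ and $\partial\phi'/\partial u'$ are $O(a)$.

The form of the negligible terms and Lemma 2 give

$$E_\phi=O(a^2b+a^3),\qquad E_{\phi'}=O(ab+a^2),\qquad E_\xi=O(a),\qquad N_\phi,\,e_\phi=O(a^2).$$

The remaining first derivatives of $N$, of $e$, and of the wall data for $\xi_2$ are $O(a)$.

Put $r=(a^2+|\lambda|)^{1/2}$ and $W=e^{t_0\gamma\phi}$, where $t_0=\min\{1,\sin\theta_*/(4|\gamma|)\}$. By Eq. (16), $\hat\xi$ vanishes if $\hat\phi$ and $\hat y$ do. We can therefore normalize

$$\max_x\frac{|\hat\phi|+|\hat y|/r}{W}=1,$$

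with the maximum attained at $x_*$. Equation (16) first gives $\|\hat\xi/W\|\le Cr$, and then $|\hat\xi|\le C(ab+r^2)W$. In particular, $\hat u$ and $\hat\Phi-\hat\phi$ are $O(r)W$. Hence

$$\begin{aligned}\hat\phi'&=\hat y+O(r^3)W,\\ \hat y'&=2\gamma\phi'\hat y+(\lambda/d)\hat\phi+O(r^3+r^2b)W,\\ \hat y&=a\sin(\phi-kx)\,\hat\phi+O(r^2)W\quad\text{at the walls}.\end{aligned} \tag{22}$$

**Step 3: the limit.** Use the coordinate $S=r(x-x_*)$, and divide the perturbation and $W$ by $W(x_*)$. Let $a/r\to\bar a$ and $\lambda/r^2\to\lambda_*$. Then $\bar a^2+|\lambda_*|=1$ and $\operatorname{Re}\lambda_*\ge0$.

The rescaled intervals have length $rL\ge1$, and $\int b\,dS=O(r)$. By the Arzelà-Ascoli theorem, $\hat\phi$, $\hat y/r$, $\phi'/a$ and $W$ converge locally uniformly. Call the limits $V$, $V_S$, $v$ and $W$. They satisfy

$$\mathcal LV:=V_{SS}-2\gamma\bar av\,V_S=\frac{\lambda_*}{d}V,$$

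$$v_S=\bar a\gamma(v^2-\eta),\qquad W_S=t_0\gamma\bar av\,W.$$

Moreover $|v|\le2$, $|V|\le W$ and $V\not\equiv0$. At any finite endpoint, $V_S=\bar a\,s_wV$, where $s_w$ is the limit of the corresponding sine in Eq. (20).

If $\bar a=0$, reflection gives a bounded nonzero solution of $V_{SS}=\lambda_*V/d$ on the line. This is impossible when $|\lambda_*|=1$ and $\operatorname{Re}\lambda_*\ge0$.

If $\bar a>0$, then $\mathcal L|V|\ge0$ wherever $V\ne0$, whereas

$$\mathcal LW=-t_0\gamma^2\bar a^2\big[\eta+(1-t_0)v^2\big]W\le-t_0\gamma^2\bar a^2\epsilon\,W.$$

Thus, for some $c_1>0$, the bounded function $g=|V|/W$ satisfies $g_{SS}+O(1)g_S\ge c_1g$ wherever it is positive. By Eq. (20) and the choice of $t_0$, it also satisfies $g_S\ge c_1g$ at a left endpoint and $g_S\le-c_1g$ at a right endpoint.

At a positive maximum of $g-\epsilon_1\sqrt{1+S^2}$, these inequalities force $g\le C\epsilon_1$. Letting $\epsilon_1\to0$ gives $g\equiv0$, a contradiction. This proves Theorem 3. ∎

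### H. Spatial structure of the locked states

For the states in Theorem 3, the corrected slope $\tilde y$ from Lemma 1 obeys

$$\tilde y'=\gamma(\tilde y^2-\eta a^2)+O(a^3).$$

Fix a small tolerance $\epsilon_2<\epsilon$. In each of the three ranges where $|\tilde y^2-\eta a^2|\ge\epsilon_2a^2$, the slope moves in one direction at a rate of order $a^2$. It therefore visits each range at most once, for a length $O(1/a)$. Since $\Phi=\phi+\text{const}+O(a)$, the mean wave number elsewhere is, to leading order,

$$\bar q=\pm a\sqrt\eta. \tag{23}$$

At this order it varies continuously with $\nu$, and rational values of $\bar q/k$ play no special role.

Away from the walls, $u=aU(\theta)+O(a^2)$. The amplitude thus oscillates once per turn of $\theta$, with wave number $k-\bar q$.

## III. Coupling through an external medium

### A. Model introduction

When oscillators communicate through a diffusing signal $Z$ [5, 13], the driven equations in the rotating frame are

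$$\begin{aligned}\dot A&=(1+i\nu)A-(1+i\alpha)|A|^2A-D(A-Z)+Bf(x),\\ \dot Z&=\rho D(A-Z)+(1+i\beta)Z''-[J+i(\omega_0-\nu)]Z,\end{aligned} \tag{24}$$

with $Z'=0$ at the walls. Here $\rho>0$ is the density, $D>0$ the coupling, $J\ge0$ the degradation rate and $\omega_0$ the natural frequency.

Suppose that the undriven uniform oscillation is stationary at $\nu=\nu_0$, with $A=R_0>0$ and $Z=Z_0$. Define

$$m=\rho D+J+i(\omega_0-\nu_0),\qquad n=\rho D^2/m.$$

Then $Z_0=\rho DR_0/m$ and $(1+i\alpha)R_0^2=1+i\nu_0-D+n$. Also define

$$\Gamma=(1-i\alpha)(1+i\beta)\frac nm,\qquad \tau=1+\operatorname{Re}\frac{(1-i\alpha)n}{m},\qquad H=1+2R_0^2\operatorname{Re}\frac{1+i\alpha}{n}.$$

We assume $\operatorname{Re}\Gamma,\tau,H>0$ and $\operatorname{Im}\Gamma\ne0$. For stability, we also assume that every Fourier perturbation of the uniform oscillation decays, apart from the uniform phase shift.

These assumptions hold, for example, when $\alpha=\omega_0=\nu_0=0$, $\beta\ne0$ and $n>D-1$. In that case the decay follows from the Lyapunov functional $\int(m|\hat A/R_0|^2+n|\hat Z/Z_0|^2)\,dx$ of the linearized equations.

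Write $Z=Z_0e^w$ and $A=R_0e^{w+\psi}$, with $w=u+i\Phi$. A state is now shallow if $|u|,|\psi|\le\epsilon_0$. All constants may depend on the parameters of the medium.

### B. Analytic results

**Theorem 4.** *Under these assumptions, Theorems 2 and 3 hold for Eq. (24) with*

$$\delta=\nu-\nu_0,\qquad d=\frac{\operatorname{Re}\Gamma}{\tau},\qquad \gamma=\frac{\operatorname{Im}\Gamma}{\operatorname{Re}\Gamma},\qquad a=\frac{B\sqrt{1+\alpha^2}}{R_0k\operatorname{Re}\Gamma},$$

*and*

$$\delta_0=-\frac{(1+\alpha^2)B^2\operatorname{Im}\chi}{\tau|K|^2(1+\operatorname{Re}\chi)^2},\qquad K=\frac{n(1+i\beta)k^2}{m+(1+i\beta)k^2},\qquad \chi=\frac{2R_0^2(1+i\alpha)}{K}.$$

*Theorem 1 holds with first bound $|\delta|\le B\sqrt{1+\alpha^2}/(\tau R_0)+CB^2$.*

*Proof.* Equation (24) becomes

$$\begin{aligned}\dot w+\dot\psi&=i\delta-(1+i\alpha)R_0^2(e^{2u+2\operatorname{Re}\psi}-1)+n(e^{-\psi}-1)+\zeta e^{-u-\psi}/R_0,\\ \dot w&=i\delta+m(e^\psi-1)+(1+i\beta)(w''+w'^2).\end{aligned} \tag{25}$$

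For a locked state, the second equation is $w''+w'^2=F$, where

$$F=-\frac{i\delta+m(e^\psi-1)}{1+i\beta}.$$

The integral identity of Sec. II C again gives $|\delta|\le C\epsilon_0$.

The real-linear map $\mathcal A\psi=n\psi+2(1+i\alpha)R_0^2\operatorname{Re}\psi$ has positive trace and determinant $|n|^2H>0$. The first equation therefore determines $\psi$ smoothly in terms of $(u,\delta,\zeta)$. To first order,

$$\mathcal A\psi=i\delta-2(1+i\alpha)R_0^2u+\zeta/R_0.$$

It follows that

$$F_u(0)=\frac{2R_0^2(1+\alpha^2)}{\Gamma H}=\kappa^2(1-i\gamma)$$

for some $\kappa>0$. Using $\Lambda(z)=\operatorname{Im}(\Gamma z)/\operatorname{Re}\Gamma$, the linear part of $\Lambda(F)$ is

$$-\frac{\tau\delta+\operatorname{Im}[(1-i\alpha)\zeta]/R_0}{\operatorname{Re}\Gamma}.$$

These formulas replace Eq. (9), and the arguments of Secs. II C–F apply with the stated constants.

It remains to recompute Eq. (15). Expand $A/R_0$ and $Z/Z_0$ about $1$. At first order, $Z_1=mA_1/[m+(1+i\beta)k^2]$, which gives the stated $K$ and $\chi$, with $B/R_0$ in place of $B$. At second order, $\langle Z_2-A_2\rangle=i\delta_0/m$. Hence

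$$\tau\delta_0=2R_0^2(1+\alpha^2)\langle\operatorname{Re}A_1\operatorname{Im}A_1\rangle,$$

which is the stated value.

For Step 1 of the stability proof, linearize in the relative perturbations of $A$ and $Z$. The block $\lambda+\mathcal A$ has a uniformly bounded inverse for $\operatorname{Re}\lambda\ge0$. Eliminating the $A$ perturbation leaves an elliptic problem, so any spectrum there consists of eigenvalues. The inverse of the $Z$ block is $O((j^2+|\lambda|)^{-1})$ for large $j^2+|\lambda|$, and the decay assumption covers bounded $j$ and $\lambda$. This gives the uniform resolvent bound, now into $L^2\times H^1$.

For Step 2, eliminate $\hat\psi$ from the linearization of Eq. (25). This gives a matrix $T$ that is smooth in $\lambda$ and in the background state. Since $\dot w$ and $\delta$ enter only through $\dot w-i\delta$, we have $T(0,1)=-F_\delta(0)+O(a+|\lambda|)$. This is Eq. (21), and the rest of the proof is unchanged. ∎

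The width of the horn in a long system is therefore

$$\Delta\nu=\frac{(1+\alpha^2)\,|\operatorname{Im}\Gamma|}{\tau R_0^2(\operatorname{Re}\Gamma)^2}\,\frac{B^2}{k^2}. \tag{26}$$

## IV. Implications for experiments

A ring and a closed channel should respond differently to the same weak illumination. On a ring, Eq. (1) lets the wavelength tune the locking frequency. In a channel, the tip of the tongue for shallow states stays at the frequency of the uniform oscillation. Doubling the drive doubles the locking range in a short channel, away from the zeros of Eq. (6), but quadruples it in a long one. The crossover length is of order $1/a$.

We can also compare with the simulations reported in Ref. [5], which used $\alpha=0.5$, $\beta=4$ and $k=0.4$. At $B=0.25$ one has $a/k\approx0.58$, so this comparison extrapolates beyond the weak-drive regime.

- Equation (2) gives $0.545\lesssim\nu\lesssim0.735$. This range contains both locked states that were found outside the wedge (1), at $\nu=0.66$ and $\nu=0.68$.
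- At $\nu=0.68$, Eq. (23) gives $|\bar q|\approx0.49k$. The negative branch has about 36 amplitude oscillations per 24 drive periods, which is the reported count. This suggests a wave with $\bar q\approx-k/2$, where Ref. [5] describes a doubled wave number.
- At $\nu=0.66$, the reported counts are 25 for the drive, about 18 for the phase, and 6 to 7 for the amplitude. They obey the rule $k-\bar q$. However, Eq. (23) gives $0.45k$ against the observed $0.72k$, so the leading order is only a rough guide here.

## V. Discussion

We have determined the weak-drive tongues of the CGLE and emCGLE with zero-flux boundaries, uniformly in system length. The reduced problem (5) shows the mechanism. In the bulk, the drive averages out and leaves only the frequency shift $\delta_0$. At a wall the cancellation is incomplete, and it imposes a phase gradient of size at most $a$. The wall then acts as a pacemaker that can change the frequency by up to $d\gamma a^2$. For this reason the boundaries continue to set the tongue as $L\to\infty$.

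The results have limits. They concern one dimension and weak drives, and we have not computed the thresholds $\epsilon_0$, $B_0$ and $B_1$. The nonexistence statements cover shallow states, so they do not exclude locked states containing amplitude holes or plane waves of large wave number. Stability is local and is proved for the interior of the horn in long systems. How the horn connects, at stronger drive, to the states that follow the drive's wave number remains open.

## References

1. Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).
2. P. Coullet and K. Emilsson, Physica D **61**, 119 (1992).
3. H. Chaté, A. Pikovsky, and O. Rudzick, Physica D **131**, 17 (1999).
4. J. Kim, J. Lee, and B. Kahng, arXiv:cond-mat/0203206.
5. A. Golden, A. E. Sgro, and P. Mehta, "Arnol'd tongues in oscillator systems with nonuniform spatial driving," arXiv:2012.12876.
6. C. Utzny, W. Zimmermann, and M. Bär, Europhys. Lett. **57**, 113 (2002).
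7. G. J. de Valcárcel, arXiv:1006.0626.
8. N. Kopell and G. B. Ermentrout, Commun. Pure Appl. Math. **39**, 623 (1986).
9. V. M. Eguíluz, E. Hernández-García, and O. Piro, arXiv:nlin/0012024.
10. C. S. Owen and D. J. Scalapino, Phys. Rev. **164**, 538 (1967).
11. C. De Coster and P. Habets, *Two-Point Boundary Value Problems: Lower and Upper Solutions* (Elsevier, 2006).
12. D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Theorem 5.1.1.
13. D. Tanaka and Y. Kuramoto, Phys. Rev. E **68**, 026219 (2003).
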